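\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem*{theorem*}{Theorem}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fn}{\mathfrak n}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cM}{\mathcal M}\newcommand{\cY}{\mathcal Y}\newcommand{\cD}{\mathcal D}

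\begin{document}
\title{Symplectic invariant functionals and primitive ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all irreducible admissible representations of $\GL_{2n}(\C)$ that carry a non-zero $\Sp_{2n}(\C)$-invariant functional. Nothing is assumed about unitarity or about the infinitesimal character. The answer depends only on the annihilator of the representation. It is an explicit condition on the tableaux that the Robinson--Schensted correspondence attaches to the Langlands parameter.

For $\GL_{2n}(\R)$ we prove that the same condition on the annihilator is always necessary. It is sufficient for every irreducible representation isomorphic to its twist by the sign character, a class which contains the Speh representations.
\end{abstract}
\maketitle

\section{Introduction}

If an automorphic representation has a non-vanishing period over a subgroup, then each of its local components has a functional invariant under that subgroup. This is one of the reasons for trying to list, for a reductive group $G$ over a local field and a subgroup $H$, all irreducible representations $\pi$ of $G$ that are \textbf{distinguished}. This means that $\Hom_H(\pi^\infty,\C)\neq 0$, where $\pi^\infty$ is the space of smooth vectors and the functionals are continuous. For the symplectic subgroup of a general linear group the question goes back to \cite{HR,JR}.

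In this paper $F$ is $\R$ or $\C$, and
$$G=\GL_{2n}(F),\qquad H=\Sp_{2n}(F).$$
For irreducible $\pi$ the space $\Hom_H(\pi^\infty,\C)$ has dimension at most one \cite{AS,Say}, so the problem is to decide when it is non-zero. For unitary $\pi$ this is known. Such a $\pi$ is parabolically induced from twists of generalized Speh representations $U(\sigma_i,k_i)$, with $\sigma_i$ square integrable.

\begin{theorem*}[\cite{GOSS,AOS}]
An irreducible unitary representation of $G$ is distinguished if and only if every $k_i$ is even.
\end{theorem*}

The essential case is that of the Speh representations of $\GL_{2n}(\R)$, for which Gourevitch, Sahi and Sayag \cite{GSS} constructed the functional by local means. Our aim is to pass from the unitary dual to the whole admissible dual.

We need some terminology. A \emph{tableau} is a filling of a Young diagram by elements of one coset of $\Z$ in $\C$, weakly increasing along rows and strictly increasing down columns. Its \emph{column word} lists the columns from left to right, each from bottom to top. By theorems of Duflo and Joseph (see \S\ref{subsec:tab}), the annihilator of an irreducible $\pi$ in the enveloping algebra is encoded by a family of tableaux $T_{\iota,C}(\pi)$. Here $\iota$ runs over the one or two continuous embeddings $F\to\C$, and $C$ runs over $\C/\Z$. The entries are the coordinates of the infinitesimal character.

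For $F=\C$ the tableaux are read off from the Langlands parameter $\bigoplus_i z^{a_i}\bar z^{b_i}$ as follows \cite{BG,Jan}. List the $a_i\in C$ in order of decreasing $b_i$, break ties by increasing $a_i$, and apply Schensted row insertion. For the other embedding, exchange the roles of $a$ and $b$.

\begin{definition*}
For a word $u=(u_1,\dots,u_r)$ with letters in one coset of $\Z$, put
$$\widehat u=(u_1+1,\,u_1,\;\dots,\;u_r+1,\,u_r).$$
We call such words \emph{doubled}. Let $\fn_k(u)$ be the space of strictly upper triangular complex $r\times r$ matrices whose $(x,y)$ entry is zero unless $u_x-u_y=k$. We call $\widehat u$ \emph{unobstructed} if
$$[z,\fn_{-1}(u)]=\fn_1(u)\quad\text{for some } z\in\fn_2(u).$$
A tableau is doubled (resp.\ unobstructed) if its columns have even length and its column word is doubled (resp.\ unobstructed).
\end{definition*}

\begin{introtheorem}\label{thm:main}
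Let $\pi$ be an irreducible admissible representation of $G$.
\begin{enumerate}[(i)]
\item If $F=\C$, then $\pi$ is distinguished if and only if all the tableaux $T_{\iota,C}(\pi)$ are unobstructed.
\item If $F=\R$ and $\pi$ is distinguished, then all the tableaux $T_{\iota,C}(\pi)$ are unobstructed.
\item If $F=\R$ and $\pi\cong\pi\otimes\sgn(\det)$, then the converse of (ii) holds as well.
\end{enumerate}
\end{introtheorem}

Part (i) solves the problem completely over $\C$. Part (iii) covers every Langlands quotient of a product of twisted discrete series of $\GL_2(\R)$. For the remaining representations of $\GL_{2n}(\R)$ we prove only the necessary condition (ii). Remark \ref{rem:real} shows that there the annihilator does not decide the question.

Proposition \ref{prop:comb} and Lemma \ref{lem:strings} give purely combinatorial forms of the condition. A doubled tableau with distinct entries is unobstructed, since $\fn_1(u)=0$. At singular infinitesimal character the condition is more delicate. For instance, the tableaux
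$$\begin{matrix}0&1\\1&2\\2&\\3&\end{matrix}\qquad\text{and}\qquad\begin{matrix}0&4\\1&5\\5&\\6&\end{matrix}$$
are both doubled, with $u=(2,0,1)$ and $u=(5,0,4)$. The first is unobstructed, because $[e_{12},e_{23}]=e_{13}$ for the matrix units $e_{xy}$. The second is not, because $\fn_{-1}(u)=0\ne\fn_1(u)$. The tableau of a Speh representation of $\GL_{2n}(\R)$ has two columns, each consisting of $n$ consecutive numbers. By Lemma \ref{lem:strings} it is unobstructed exactly when $n$ is even, in agreement with \cite{GSS}.

\subsection{Related results}
Over $p$-adic fields the distinguished unitary representations were classified by Offen and Sayag \cite{OS1,OS2}, and the distinguished ladder representations by Mitra, Offen and Sayag \cite{MOS}.

Over archimedean fields, the result closest to ours is due to Gourevitch and Sayag \cite{GS}. They restrict the annihilator \emph{variety} of a distinguished representation. In our language, their condition says that the columns have even length. It involves only the shape, and the second example above shows that it is not sufficient outside the unitary dual.

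Our methods draw on several sources. We use translation functors in the form given to them by Chuang and Rouquier \cite{CR}. The computation in Lemma \ref{lem:key} is the one behind the sign relation in Nazarov's affine Brauer algebra \cite{Naz}. The idea of realizing representations in distributions on the flag manifold of a different real form is due to Flensted-Jensen \cite{FJ}.

\subsection{Structure of the proof}
The standard representation of $H$ is self-dual. In \S\ref{sec:nec} we deduce from this that, as far as invariant functionals are concerned, raising an entry $a$ of the infinitesimal character has the same effect as lowering an entry $a+2$. It follows that certain operators $S_a$ on irreducible representations preserve distinction. Together with a parity constraint, this gives the necessary condition.

In \S\ref{sec:constr} we construct functionals at the infinitesimal character of the trivial representation. They come from integration over the real points of resolutions of Schubert-type varieties in a quaternionic flag manifold. The decomposition theorem shows that they are defined on irreducible modules. A count shows that this reaches every representation at this infinitesimal character for which Theorem \ref{thm:main} asserts distinction.

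The two arguments meet in Proposition \ref{prop:comb}. It says that the tableaux allowed by \S\ref{sec:nec} are exactly those obtained from regular doubled tableaux by the operators $S_a$. Its proof is postponed to \S\ref{sec:comb}.

\section{Preliminaries}

\subsection{Notation}
Put $N=2n$ and $J_0=\left(\begin{smallmatrix}0&1_n\\-1_n&0\end{smallmatrix}\right)$, and let $H$ be the stabilizer of the form given by $J_0$. Let $K$ be $\mathrm O_N(\R)$ or $\mathrm U_N$, according to $F$. The complexified Lie algebras $\fg$ and $\fh$ are sums of copies of $\gl_N(\C)$ and $\mathfrak{sp}_N(\C)$, indexed by $\iota$.

A \emph{module} is a $(\fg,K)$-module of finite length. We identify an irreducible admissible representation with its module. Put
$$\cM(M):=\Hom_\fh(M,\C).$$
This functor is contravariant and left exact. We write $\times$ for normalized parabolic induction. We say that an irreducible module $L$ is \emph{of complex type} if $F=\C$, or if $F=\R$ and $L\cong L\otimes\sgn(\det)$.

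\begin{theorem}\label{thm:known}
\begin{enumerate}[(i)]
\item \textup{(\cite[Theorem 2.1]{BD})} Every element of $\cM(L)$ extends to a continuous $H$-invariant functional on the smooth globalization of $L$. Thus $L$ is distinguished if and only if $\cM(L)\ne0$.
\item \textup{(\cite[Theorem 3]{CD}, \cite[\S5]{MOY})} If $L_i$ is an irreducible distinguished representation of $\GL_{2n_i}(F)$ for $1\le i\le r$, then $L_1\times\dots\times L_r$ is distinguished.
\end{enumerate}
\end{theorem}
In (i) we have used that $H$ and $K\cap H$ are connected. The functional in (ii) is the leading term of the meromorphic family of integrals over the open orbit, as in \cite[\S3]{GOSS}.

\subsection{Words and tableaux}\label{subsec:words}
Given a word and a number $a$, regard each letter $a+1$ as an opening bracket and each letter $a$ as a closing bracket, and pair brackets as usual. Let $f_a$ be the operator that changes \emph{all} unpaired letters $a+1$ into $a$. It is the largest non-vanishing power of a crystal operator. The following facts are standard \cite[Chapter 5]{Lot}.
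\begin{itemize}
\item The operator $f_a$ is injective on words with a given multiset of letters.
\item A word $w$ is the column word of a tableau of a given straight or skew shape if and only if $f_aw$ is. So $f_a$ acts on tableaux.
\item Let $P(w)$ be the insertion tableau of $w$. Let $Q(w)$ be the standard tableau recording the shapes of the insertion tableaux of the suffixes of $w$. Then $w\mapsto(P(w),Q(w))$ is a bijection onto pairs of equal shape. Moreover $P(f_aw)=f_aP(w)$ and $Q(f_aw)=Q(w)$.
\end{itemize}
Define
$$S_a:=\cdots f_{a+2}\,f_{a+1}\,f_a .$$
On a given word, almost all factors act trivially. A \emph{descendant} of a word or tableau is its image under a finite, possibly empty, product of operators $S_a$. The \emph{alternating sum} of a word or tableau with letters in $c+\Z$ is $\sum(-1)^{b-c}$, taken over its letters $b$. Whether it vanishes does not depend on $c$.

The next proposition is proved in \S\ref{sec:comb}.

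\begin{prop}\label{prop:comb}
For a tableau $T$ the following are equivalent.
\begin{enumerate}[(a)]
\item $T$ is unobstructed.
\item $T$ and all the tableaux $S_aT$ are doubled.
\item Every descendant of $T$ has alternating sum zero.
\item $T$ is a descendant of a doubled tableau with distinct entries.
\end{enumerate}
\end{prop}

\subsection{Annihilators and translation functors}\label{subsec:tab}
Let $\rho=(\frac{N-1}2,\dots,\frac{1-N}2)$. For a word $\alpha\in\C^N$, let $L(\alpha)$ be the simple $\gl_N$-module of highest weight $\alpha-\rho$. Let $\alpha^C$ be the subword of letters lying in the coset $C$.

By Duflo's theorem, the annihilator of an irreducible module $L$ equals that of some $\bigotimes_\iota L(\alpha_\iota)$. By Joseph's theorem, it determines and is determined by the tableaux
$$T_{\iota,C}(L):=P(\alpha_\iota^C).$$
See \cite{Duf,Jos,Jan}. We call the letters of $\alpha_\iota$ the \emph{entries} of $L$. We say that $L$ is \emph{integral} if all its entries, for all $\iota$, lie in one coset.

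Fix $\iota$. Let $V=\C^N$ be the representation of $G$ given by $\iota$, and let $\Omega=\sum e_{ij}\otimes e_{ji}$, taken in the factor $\iota$ of $\fg$. For a module $M$ define
\begin{align*}
E_aM&:=\text{the generalized eigenspace of $\Omega$ on $V\otimes M$ with eigenvalue } a-\tfrac{N-1}2,\\
F_aM&:=\text{the generalized eigenspace of $\Omega$ on $V^*\otimes M$ with eigenvalue } -a-\tfrac{N+1}2.
\end{align*}
These are the translation functors that replace one entry $a$ by $a+1$, and one entry $a+1$ by $a$, respectively. We write $m_a$ for the multiplicity of the entry $a$.

\begin{prop}\label{prop:trans}
Let $L$ be irreducible and put $T=T_{\iota,a+\Z}(L)$.
\begin{enumerate}[(i)]
\item The functors $E_a$ and $F_a$ are exact and biadjoint, and $E_aF_b\cong F_bE_a$ for $b\ne a$. In the Grothendieck group, $(E_aF_a-F_aE_a)[L]=(m_{a+1}-m_a)[L]$.
\item The largest $k$ with $F_a^kL\ne0$ is the number of unpaired letters $a+1$ in $T$. For this $k$, the module $F_a^kL$ is a direct sum of copies of one irreducible module, which we denote by $f_aL$. Its tableaux are those of $L$, with $T$ replaced by $f_aT$.
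\item If $T=f_aT'$, then there is a unique irreducible $L'$ with $T_{\iota,a+\Z}(L')=T'$ and $f_aL'\cong L$. It is of complex type if and only if $L$ is.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) is proved for category $\mathcal O$ in \cite[\S7.4]{CR}. It holds for all modules because projective functors are determined by their action on the Grothendieck group of $\mathcal O$ \cite{BG}. The operator $\Omega$ and the flip of $V\otimes V$ then make $(E_a,F_a)$ an $\mathfrak{sl}_2$-categorification, as in \cite[\S7.4]{CR}. So \cite[Proposition 5.20]{CR} applies, and it gives two statements. The top non-zero power of $F_a$ applied to an irreducible module is semisimple and isotypic. If $F_aL=0$ and $0\le k\le m_a-m_{a+1}$, then $E_a^kL$ has a non-zero isotypic cosocle.

For simple highest weight modules, $F_a^kL(\alpha)$ with $k$ maximal is a sum of copies of $L(f_a\alpha)$ \cite[Chapter 4]{BK}. The annihilator of $F_a^kM$ depends only on that of $M$. This gives (ii).

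For (iii), let $k$ be the number of letters of $T'$ changed by $f_a$. Then $F_aL=0$ and $k\le m_a-m_{a+1}$. By adjunction and (i), the irreducible modules with image $L$ under $f_a$ and with the same entries as $T'$ are exactly the irreducible quotients of $E_a^kL$. There is one of these. Its tableau is $T'$ by (ii) and the injectivity of $f_a$. The last assertion follows from uniqueness, since $F_a$ commutes with twisting by $\sgn(\det)$.
\end{proof}

In particular $S_a$ acts on irreducible modules, compatibly with its action on tableaux.

\subsection{Modules with given tableaux}
By the tensor identity, $E_a$ and $F_a$ satisfy the Leibniz rule for $\times$ in the Grothendieck group.

\begin{lemma}\label{lem:factor}
Every irreducible module $L$ is a product $L_1\times\dots\times L_r$ of integral irreducible modules belonging to distinct cosets. The non-empty tableaux of $L$ are those of the $L_i$. If $L$ is of complex type, so is each $L_i$.
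\end{lemma}

\begin{proof}
Sort the constituents of the Langlands parameter by coset. Every product of irreducible modules belonging to distinct cosets is irreducible \cite{SV}. This gives the factorization and its uniqueness, and hence the last assertion.

If $a$ lies in the coset of $L_i$, then $f_aL$ is obtained by replacing $L_i$ with $f_aL_i$. So the corresponding tableaux of $L$ and $L_i$ have equal multisets of entries after any sequence of operators $f_a$. For $c$ small, some sequence with $a\ge c$ leads to a tableau fixed by all $f_a$, $a\geq c$. Such a tableau has its rows filled with $c,c+1,\dots$ in turn, so it is determined by its entries. Now use the injectivity of $f_a$.
\end{proof}

\begin{lemma}\label{lem:unique}
An integral irreducible module of complex type is determined, among such modules, by its tableaux. If $F=\C$, its two tableaux have the same shape. If $F=\R$, the rows of its tableau have even length.
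\end{lemma}

\begin{proof}
Let the entries lie in $I=\{c,c+1,\dots,c+m\}$. By Proposition \ref{prop:trans} we may assume that the module is killed by all $F_a$ with $a\geq c$, for all $\iota$. The multiplicities of the entries are then the row lengths.

Consider the complexified Grothendieck ring of modules for all general linear groups over $F$ with entries in $I$. The operators $E_a$ and $F_a$ define on it an action of $\gl(A)$ by derivations, where $A=\C^I$, one for each $\iota$. The classes of the modules under consideration are linearly independent highest weight vectors. By the Langlands classification the ring is a polynomial ring.

For $F=\C$ it is generated by the characters $z^a\bar z^b$, so it is $\Sym(A\otimes A)=\bigoplus_\lambda A_\lambda\otimes A_\lambda$. This proves the lemma in this case.

For $F=\R$ it is generated by the characters of $\R^\times$ and the twisted discrete series of $\GL_2(\R)$. The latter may be replaced by the irreducible algebraic representations of $\GL_2(\R)$ twisted by $|\det|^{c+1/2}$. So the ring is $\Sym(A\oplus A\oplus\Lambda^2A)$. We have $\Sym(A\oplus\Lambda^2A)=\bigoplus_\lambda A_\lambda$. By Pieri's rule, $A_\lambda$ therefore occurs in the ring $\prod_i(k_i+1)$ times, where $k_i$ is the number of columns of $\lambda$ of length $i$.

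To each column of length $i$ attach one of the two characters of $\GL_i(\R)$ with entries $c,\dots,c+i-1$. The product of these characters is killed by all $F_a$, $a\ge c$. Hence so is its constituent whose Langlands parameter is the sum of the parameters of the factors. We obtain $\prod_i(k_i+1)$ distinct irreducible modules, so there are no others. Twisting by $\sgn(\det)$ reverses the choice made for each column. Thus at most one of these modules is of complex type, and none is unless all $k_i$ are even.
\end{proof}

\section{A necessary condition for distinction}\label{sec:nec}

We keep $\iota$ fixed.

\begin{lemma}\label{lem:key}
For every module $M$ and every $j\ge0$ we have $\cM(E_a^jM)\cong\cM(F_{a+1}^jM)$.
\end{lemma}

\begin{proof}
The functors $E_a$ and $F_{a+1}$ commute, so it is enough to treat $j=1$.

Write $\gl_N=\mathfrak{sp}_N\oplus\mathfrak q$, orthogonally for the trace form, and accordingly $\Omega=\Omega'+\Omega''$. The Casimir element of $\mathfrak{sp}_N$ acts on $V$ and on $V^*$ by $(N+1)/2$. Hence $\phi\circ\Omega'=-\frac{N+1}2\phi$ for every $\fh$-invariant functional $\phi$ on $V\otimes M$ or on $V^*\otimes M$.

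The symplectic form gives an isomorphism $V\cong V^*$ that commutes with $\fh$ and anticommutes with $\mathfrak q$. Use it to identify $\cM(V\otimes M)$ with $\cM(V^*\otimes M)$. The two operators induced by $\Omega''$ are then opposite, so the two operators induced by $\Omega$ add up to $-(N+1)$. Thus the eigenvalue $a-\frac{N-1}2$ of the first corresponds to the eigenvalue $-(a+1)-\frac{N+1}2$ of the second.
\end{proof}

\begin{prop}\label{prop:shift}
Let $L$ be irreducible and distinguished. Then $S_aL$ is distinguished for every $a$, and every tableau of $L$ has alternating sum zero.
\end{prop}

\begin{proof}
Put $L_0=L$ and $L_{i+1}=f_{a+i}L_i$. Let $k_i$ be maximal with $F_{a+i}^{k_i}L_i\ne0$. Define $j_0=0$ and $j_{i+1}=k_i-j_i$. We prove by induction that $j_i\ge0$ and
\begin{equation}\label{=chain}
\cM(F_{a+i}^{j_i}L_i)\neq0 .
\end{equation}
This holds for $i=0$. Assume it for $i$, and put $b=a+i$ and $M=F_b^{j_i}L_i$. Since $M\ne0$, we have $j:=j_{i+1}\ge0$.

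We claim that $F_b^j$ kills no irreducible quotient $R$ of $M$. By adjunction $L_i$ embeds in $E_b^{j_i}R$, so $F_b^{k_i}E_b^{j_i}R\neq0$. By Proposition \ref{prop:trans}(i), the class of this module is a linear combination of the classes $E_b^{j_i-t}F_b^{k_i-t}[R]$ with $0\le t\le j_i$. These would all vanish if $F_b^jR=0$. The claim follows.

The counit $E_b^jF_b^jM\to M$ becomes surjective after applying $F_b^j$. So its cokernel is killed by $F_b^j$, and is zero by the claim. Therefore $\cM(E_b^jF_b^jM)\ne0$. But $F_b^jM=F_b^{k_i}L_i$ is a sum of copies of $L_{i+1}$, and so $\cM(E_b^jL_{i+1})\neq0$. Lemma \ref{lem:key} now gives \eqref{=chain} for $i+1$.

For large $i$ we have $L_i=S_aL$ and $k_i=0$, so \eqref{=chain} forces $j_i=0$. Thus $\cM(S_aL)\ne0$, and $\sum_i(-1)^ik_i=0$. If $a$ is smaller than all entries in its coset, then $k_i=m_{a+i+1}$. This gives the second assertion.
\end{proof}

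Combining this with the implication (c)$\Rightarrow$(a) of Proposition \ref{prop:comb}, we obtain

\begin{cor}\label{cor:nec}
All tableaux of a distinguished irreducible module are unobstructed.
\end{cor}

\section{Construction of the invariant functionals}\label{sec:constr}

\subsection{Functionals from real cycles}
Let $Y$ be the variety of flags $V_1\subset\dots\subset V_n=\C^{2n}$ with $\dim V_i=2i$. The antilinear map $v\mapsto J_0\bar v$ makes $\C^{2n}$ a quaternionic vector space and defines a real structure on $Y$. The real points form the manifold $Y_\R$ of complete flags in $\bH^n$, which is compact and simply connected.

Put $\cY=Y$ and $G^d=\GL_n(\bH)$ if $F=\R$. Put $\cY=Y\times Y$ and $G^d=\GL_n(\bH)^2$ if $F=\C$. The group $G^d$ is connected and has complexified Lie algebra $\fg$. Its standard maximal compact subgroup $K^d$ has complexified Lie algebra $\fh$, and acts transitively on $\cY_\R$. Let $\nu$ be the $K^d$-invariant probability measure on $\cY_\R$.

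The following is the classical injectivity of the Poisson transform \cite{Fur}.

\begin{lemma}\label{lem:poisson}
The $\fh$-invariant functional $\varphi\mapsto\langle\varphi,\nu\rangle$ is non-zero on every non-zero $\fg$-submodule of the space of generalized functions on $\cY_\R$.
\end{lemma}

\begin{proof}
Suppose that it vanishes on $U(\fg)\varphi$. The function $g\mapsto\langle\varphi,g\nu\rangle$ on $G^d$ is real analytic and has zero Taylor series, so it is zero. The same then holds for the convolution of $\varphi$ with any test function on $G^d$. This convolution is a smooth function, and every point mass is a weak limit of translates of $\nu$. So all these convolutions vanish, and $\varphi=0$.
\end{proof}

For an irreducible closed subvariety $X\subset\cY$, let $\mathcal L_X$ be the simple $\cD_\cY$-module corresponding to its intersection complex. Put $M_X=\Gamma(\cY,\mathcal L_X)$. By the Beilinson--Bernstein theorem \cite{BB}, applied after pull-back to the full flag variety, $M_X$ is a simple $\fg$-module with infinitesimal character $\rho$. It generates $\mathcal L_X$, and it determines $X$.

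\begin{lemma}\label{lem:cycle}
Let $Z$ be a smooth connected projective variety defined over $\R$, with $Z_\R$ non-empty and orientable. Let $\mu:Z\to\cY$ be a morphism defined over $\R$ and birational onto its image $X$. Then $\Hom_\fh(M_X,\C)\ne0$.
\end{lemma}

\begin{proof}
Orient $Z_\R$ and $\cY_\R$, and put $d=\dim Z$. We work in the analytic topology, with right $\cD$-modules. Tensoring with the canonical bundle of $\cY$ turns generalized functions on $\cY_\R$ into the sheaf $\mathcal B$ of distributions, which we regard as a right $\cD_\cY$-module supported on $\cY_\R$.

The direct image $\mu_+\omega_Z$ is $R\mu_*$ of the de Rham complex $\Omega_Z^{\bullet+d}\otimes_{\mu^{-1}\mathcal O_\cY}\mu^{-1}\cD_\cY$. Restrict holomorphic forms to smooth forms on $Z_\R$. This maps the complex to a similar complex of soft sheaves, whose derived direct image is the ordinary one. On its term of degree $0$ define
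$$\eta\otimes D\;\longmapsto\;\Big(\psi\mapsto\int_{Z_\R}\eta\cdot(D\psi)\circ\mu\Big),$$
where $\psi$ is a test function on $\cY_\R$. This is $\cD_\cY$-linear, and it kills coboundaries by Stokes' theorem. We obtain a morphism $\mu_+\omega_Z\to\mathcal B$ in the derived category.

Choose a Zariski open $U\subset\cY$ that meets $X$ and over which $\mu$ is a closed embedding. By the decomposition theorem \cite{BBD}, $\mu_+\omega_Z$ is the direct sum of (the right module attached to) $\mathcal L_X$ and a complex supported outside $U$. Since $Z_\R$ is Zariski dense in $Z$, it meets $\mu^{-1}(U)$. There our morphism is integration over a non-empty submanifold, so it is non-zero.

Thus $\mathcal L_X$ has a non-zero $\cD$-linear map to generalized functions. This map is non-zero on $M_X$, which generates $\mathcal L_X$. Now apply Lemma \ref{lem:poisson}.
\end{proof}

\subsection{The infinitesimal character $\rho$}
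Let $\mathfrak S_n$ be the symmetric group, with simple reflections $s_i$ and longest element $w_0$. We say that $V,V'\in Y$ are \emph{in position} $x\in\mathfrak S_n$ if $\C^{2n}$ is a direct sum of planes $A_1,\dots,A_n$ with $V_i=A_1+\dots+A_i$ and $V'_i=A_{x(1)}+\dots+A_{x(i)}$. A \emph{gallery of type} $(i_1,\dots,i_k)$ is a sequence $V^0,\dots,V^k$ in $Y$ such that $V^t$ and $V^{t-1}$ differ at most in the member with index $i_t$.

Suppose that $x=s_{i_1}\cdots s_{i_k}$ is reduced. The permutation of $2n$ letters obtained by doubling $x$ has length $4k$. So the usual Bott--Samelson facts hold. A gallery whose consecutive flags are in positions $s_{i_t}$ has its ends in position $x$. Two flags in position $x$ are joined by a unique gallery of this type.

Let $V^\perp$ be the flag $(V_{n-i}^\perp)_i$, taken with respect to the standard symmetric bilinear form. The map $V\mapsto V^\perp$ is defined over $\R$.

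\begin{prop}\label{prop:rho}
Let $L$ be an irreducible module of complex type with infinitesimal character $\rho$ for every $\iota$. If its tableaux are doubled, then $L$ is distinguished.
\end{prop}

\begin{proof}
Doubled tableaux with entries $\rho$ correspond to standard tableaux with $n$ boxes, by merging the rows in pairs. By Lemma \ref{lem:unique} and the Robinson--Schensted correspondence, the number of modules $L$ as in the statement is therefore at most
\begin{itemize}
\item $n!$, if $F=\C$;
\item the number of involutions in $\mathfrak S_n$ without fixed points, if $F=\R$.
\end{itemize}
By Corollary \ref{cor:nec}, distinguished modules have doubled tableaux. So it is enough to construct this many distinguished irreducible modules of complex type with infinitesimal character $\rho$.

\emph{The case $F=\C$.} The complexification of $K$ is $\{(g,{}^tg^{-1})\}$. Given $x\in\mathfrak S_n$, choose a reduced word for it and let $Z$ be the variety of all galleries of this type. Define $\mu:Z\to Y\times Y$ by sending a gallery to $(V^k,(V^0)^\perp)$. The variety $Z$ is a tower of bundles of Grassmannians $\mathrm{Gr}(2,4)$ over $Y$. Its real locus is a tower of projective line bundles of quaternionic vector bundles over $Y_\R$, so it is orientable.

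The map $\mu$ is birational onto its image $X_x$. The varieties $X_x$ are distinct and stable under $K_\C$. So the $M_{X_x}$ are $n!$ distinct irreducible $(\fg,K)$-modules. They are distinguished by Lemma \ref{lem:cycle}.

\emph{The case $F=\R$.} We may assume that $n$ is even. The variety $\{V\in Y: V=V^\perp\}$ has two components, which are exchanged by the elements of $K$ of determinant $-1$. Its real points are the complete isotropic flags of a skew-hermitian form on $\bH^n$. They form a homogeneous space of the connected group $\mathrm O^*(2n)$, and the stabilizer is connected, with Levi factor $(\bH^\times)^{n/2}$. Hence they form a non-empty connected orientable manifold. Let $Z_0$ be the component containing it.

Let $w$ be an involution without fixed points. If $w\ne w_0$, choose $i$ with $w(i)<w(i+1)$. Then $s_i$ does not commute with $w$, so $\ell(s_iws_i)=\ell(w)+2$. By induction, $ww_0$ has a reduced expression of the form
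$$ww_0=s_{i_k}\cdots s_{i_1}\,s_{n-i_1}\cdots s_{n-i_k}.$$
Let $Z$ be the variety of galleries of type $(i_1,\dots,i_k)$ with $V^0\in Z_0$. Let $\mu$ send a gallery to $V^k$, and let $X_w$ be the image. As before, $Z_\R$ is orientable.

For a general point of $Z$, the sequence
$$V^k,\dots,V^1,\ V^0=(V^0)^\perp,\ (V^1)^\perp,\dots,(V^k)^\perp$$
is the unique gallery of its type joining $V^k$ to $(V^k)^\perp$, and these two flags are in position $ww_0$. Thus a general point of $X_w$ determines $w$ and the whole gallery, including the component that contains $V^0$. It follows that $\mu$ is birational onto $X_w$. It also follows that the varieties $X_w$ and $gX_w$, for a fixed $g\in K$ of determinant $-1$ and varying $w$, are all distinct.

Each $X_w$ is stable under $\mathrm{SO}_N(\C)$. Inducing $M_{X_w}$ from $\mathrm{SO}_N(\R)$ to $K$ therefore gives distinct irreducible modules, each isomorphic to its twist by $\sgn(\det)$. Each contains $M_{X_w}$ as a direct summand over $\fg$, so it is distinguished by Lemma \ref{lem:cycle}.
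\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Necessity is Corollary \ref{cor:nec}. Conversely, let $L$ be of complex type and suppose that its tableaux are unobstructed. By Lemma \ref{lem:factor} and Theorem \ref{thm:known}(ii), we may assume that $L$ is integral.

Apply Proposition \ref{prop:comb}(d) and Proposition \ref{prop:trans}(iii), for each $\iota$ in turn. We find that $L$ is obtained by operators $S_a$ from an irreducible module of complex type whose tableaux are doubled and have distinct entries. By Proposition \ref{prop:shift} it is enough to treat that module, which we again call $L$. After twisting by a character of $G$, we may assume that the smallest entry is $\frac{1-N}2$ for each $\iota$.

The entries come in pairs of consecutive numbers. Suppose that $\{a+1,a+2\}$ is such a pair and that $a$ is not an entry. Then $F_aL$ and $L':=F_{a+1}F_aL$ are irreducible, and $E_aF_aL\cong L$, by Proposition \ref{prop:trans}. Lemma \ref{lem:key} gives
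$$\cM(L)\cong\cM(E_aF_aL)\cong\cM(L').$$
The module $L'$ is of complex type, and its tableau is that of $L$ with this pair lowered by one. Repeating this closes all gaps between the entries. We arrive at the situation of Proposition \ref{prop:rho}. \qed

\begin{remark}\label{rem:real}
The hypothesis in Theorem \ref{thm:main}(iii) cannot be dropped. Let $I$ be the space of smooth functions on the Grassmannian $(S^2\times S^2)/\pm1$ of planes in $\R^4$. The quotient $\pi=I/\C$ is irreducible \cite{HL}. Its tableau is doubled, with two columns of length two and distinct entries.

The Lagrangian planes form the hypersurface $t=0$, where $t$ is a linear coordinate on the first sphere. This hypersurface and its complement are the two orbits of $H$. The finite part of $\int\varphi\,t^{-4}$ is an invariant functional on $I$. It is the only one up to a scalar, since the only candidate supported on the closed orbit is $\delta'''(t)$, which is odd. Its value on $1$ is a non-zero multiple of $\mathrm{f.p.}\int_{-1}^1t^{-4}dt=-\frac23$. So $\pi$ is not distinguished.
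\end{remark}

\section{Proof of Proposition \ref{prop:comb}}\label{sec:comb}

We may assume that all letters are integers. Rows are numbered from $0$. A \emph{domino} is a pair of boxes in one column and in rows $2i$ and $2i+1$. Thus a tableau is doubled if it is a union of dominoes, each of which contains two consecutive numbers.

\subsection{The operators $S_a$ on tableaux}
Let $T$ be a tableau with non-negative entries. Let $\sigma(T)$ be the set of boxes whose entry equals their row number. It is a Young diagram.

\begin{lemma}\label{lem:inert}
Let $w$ be the column word of $T$ with the boxes of $\sigma(T)$ omitted. For $a\ge0$, the operator $S_a$ does not change the entries in $\sigma(T)$, and it acts on the other entries as it does on $w$. In particular, $S_0$ replaces an entry $p$ in row $i$ by $\max(p-1,i)$.
\end{lemma}

\begin{proof}
When $f_b$ is applied in the course of $S_a$, all letters $b$ and $b+1$ present are original entries of $T$. Those in $\sigma(T)$ lie in the columns that meet row $b$ of $\sigma(T)$, and all others lie further to the right. In the column word, the former make up a sequence of adjacent pairs $(b+1,b)$ followed by some closing brackets. So they are not changed, and they do not affect the later brackets. Finally, all letters of $w$ are positive, so $S_0$ lowers each of them by one.
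\end{proof}

\begin{lemma}\label{lem:doubled}
If $S_0^kT$ has alternating sum zero for all $k\ge0$, then $T$ is doubled.
\end{lemma}

\begin{proof}
For large $k$, row $i$ of $S_0^kT$ is filled with $i$. The alternating sum is then the number of columns of odd length. So there are no such columns, and $S_0^kT$ is doubled.

By descending induction we may assume that $S_0T$ is doubled. Let $p<q$ be the entries of $T$ in a domino in rows $2i$ and $2i+1$. Then $\max(q-1,2i+1)=\max(p-1,2i)+1$. Hence either $q=p+1$, or $(p,q)=(2i,2i+2)$. These contribute $0$ and $2$ to the alternating sum, respectively. So the second case does not occur.
\end{proof}

\subsection{Strings}
Fix a word $u=(u_1,\dots,u_r)$. We call $u_x$ the \emph{level} of the position $x$. A \emph{system of strings} is a partially defined injective map $y\mapsto y^+$ on positions, with $y^+<y$ and $u_{y^+}=u_y+2$. Write $x\mapsto x^-$ for its inverse. Let $\beta(x)$ be the level of the last defined term of $x,x^-,x^{--},\dots$. For $d=1,2$ consider the condition
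\begin{equation}\tag{$*_d$}
x<y,\quad u_x=u_y+d,\quad\beta(y)<\beta(x)\qquad\Longrightarrow\qquad y^+\text{ is defined and }x<y^+ .
\end{equation}

We construct a \emph{greedy} system by induction on the level $c$. Go through the positions $y$ of level $c-2$ in order of increasing $\beta(y)$. Let $y^+$ be the last position of level $c$ to the left of $y$ that has not yet been used, if there is one. This system satisfies $(*_2)$, because $x$ is still unused when $y$ is treated.

We will use the following property of bracket sequences. Let the closing brackets, in any order, each take the last free opening bracket to their left. Then the set of brackets taken is the set of paired opening brackets. Indeed, exchanging two consecutive turns does not change this set, and the order from left to right gives the usual pairing.

Fix a greedy system and an integer $a$, and put $J=\{x:\beta(x)>a\}$. It contains no position of level $\le a$. For $c>a$ the property above gives the following.
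\begin{itemize}
\item[($\dagger$)] Put opening brackets at the positions of level $c$, and closing brackets at the positions of level $c-2$ outside $J$. Then the unpaired opening brackets are the positions of level $c$ in $J$.
\end{itemize}
Let $B_c$ be the bracket sequence with opening brackets at the positions of level $c+1$ and at the positions of level $c$ in $J$, and with closing brackets at the positions of level $c-1$ outside $J$.

\begin{lemma}\label{lem:Sa}
The word $S_a\widehat u$ is doubled if and only if, for every $c$, no position of level $c$ in $J$ is paired in $B_c$. In that case $S_a\widehat u=\widehat{u'}$, where $u'$ is obtained from $u$ by lowering the letters in $J$ by one.
\end{lemma}

\begin{proof}
A position of level $c$ gives two adjacent letters $c+1,c$ of $\widehat u$. In the course of $S_a$, the smaller can be changed only by $f_{c-1}$, and the larger only by $f_c$.

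Suppose that, just before $f_c$ is applied, the letters that have been lowered are exactly these: both letters of each position of $J$ of level $<c$, and the smaller letter of each position of $J$ of level $c$. This holds for $c=a$. The two letters of a position of level $c$ outside $J$ are paired with each other. The remaining letters $c+1$ and $c$ form the sequence $B_c$.

If a position of level $c$ in $J$ is paired in $B_c$, it ends up with the letters $c+1,c-1$, and $S_a\widehat u$ is not doubled. Otherwise $f_c$ lowers the larger letters of all these positions. By ($\dagger$) it also lowers the smaller letters of exactly the positions of level $c+1$ in $J$. So the induction continues.
\end{proof}

\begin{lemma}\label{lem:strings}
The following are equivalent.
\begin{enumerate}[(a)]
\item $\widehat u$ is unobstructed.
\item $S_a\widehat u$ is doubled for every $a$.
\item The greedy system satisfies $(*_1)$.
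\item Some system of strings satisfies $(*_1)$.
\end{enumerate}
If they hold, then every descendant of $\widehat u$ is unobstructed.
\end{lemma}

\begin{proof}
(b)$\Rightarrow$(c). Given $x$ and $y$ as in $(*_1)$, take $a=\beta(y)$ and $c=u_x$. Let the closing brackets of $B_c$ take their turns in the order used for the greedy system. By Lemma \ref{lem:Sa}, no position of level $c$ is ever taken. So the process agrees with the greedy construction. Since $x$ stays free, $y^+$ is defined and lies to the right of $x$.

(c)$\Rightarrow$(d) is trivial.

(d)$\Rightarrow$(a). Put $z=\sum_ye_{y^+y}$. Then $[z,e_{pq}]=e_{p^+q}-e_{pq^-}$, where undefined terms are zero. Let $x<y$ and $u_x=u_y+1$. We must show that $e_{xy}\in[z,\fn_{-1}(u)]$. For reasons of parity, $\beta(x)\neq\beta(y)$.

If $\beta(y)<\beta(x)$, then $e_{xy^+}\in\fn_{-1}(u)$ by $(*_1)$, and $[z,e_{xy^+}]=e_{x^+y^+}-e_{xy}$. The pair $(x^+,y^+)$, if defined, is of the same kind and has higher level. We conclude by descending induction on the level.

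If $\beta(x)<\beta(y)$, then $\beta(x)<u_x$, so $x^-$ is defined. We have $x^-<y$, since otherwise $(*_1)$ for the pair $(y,x^-)$ would give $y<x$. So $e_{x^-y}\in\fn_{-1}(u)$, and $[z,e_{x^-y}]=e_{xy}-e_{x^-y^-}$. We conclude by ascending induction on the level.

(a)$\Rightarrow$(b). We may choose $z$ so that its free entries are algebraically independent over $\mathbb Q$. Let matrices act on row vectors. Let $W_c$ be the span of the basis vectors $v_x$ of level $c$. Fix $a$, and define
$$R_c=0\quad(c\le a),\qquad R_c=\{v\in W_c: vz\in R_{c-2}\}\quad(c>a).$$
Thus $R_c$ is the kernel of $z^k$ on $W_c$, where $k\ge0$ is minimal with $c-2k\le a$. The \emph{leading position} of a non-zero vector is its first non-zero coordinate.

We claim that the leading positions of the vectors in $R_c$ are the positions of level $c$ in $J$. Assume this for $c-2$. Then the $v_y$ with $y\notin J$ give a basis of $W_{c-2}/R_{c-2}$, and each $v_p$ with $p\in J$ is congruent to a combination of later basis vectors. The coefficients depend only on entries of $z$ in rows of level $<c$. So the matrix of
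$$z:W_c\to W_{c-2}/R_{c-2}$$
has entry zero at $(x,y)$ for $x>y$, and its other entries are algebraically independent. The rank of its rows with index $\ge x$ is therefore the largest number of disjoint pairs $p<y$ with $p\geq x$, where $p$ is a row and $y$ is a column. This is the number of paired opening brackets $\ge x$ in ($\dagger$). Now $x$ is a leading position of $R_c$ exactly when row $x$ depends on the later rows, that is, when $x$ is unpaired. The claim follows from ($\dagger$).

Let $x\in J$ have level $c$. Choose $v\in R_c$ with leading position $x$ and leading coefficient $1$. Let $y>x$ have level $c-1$, and write $e_{xy}=zb-bz$ with $b\in\fn_{-1}(u)$. Then
$$v_y=vzb-vbz .$$
The matrices $z$ and $b$ commute on $W_{c'}$ for $c'\ne c$. With $k$ as above, we get $vzb\,z^{k-1}=vz^kb=0$, and hence $vzb\in R_{c-1}$. Also $vb$ lies in $W_{c+1}$ and involves only positions $>x$.

So in the matrix of $z:W_{c+1}\to W_{c-1}/R_{c-1}$, the submatrix of rows and columns with index $>x$ has linearly independent columns. Its entry at $(p,y)$ is zero unless $p<y$. Consequently every interval $(x,t]$ contains at least as many positions of level $c+1$ as positions of level $c-1$ outside $J$. This means that $x$ is unpaired in $B_c$. By Lemma \ref{lem:Sa}, (b) holds.

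It remains to prove the last assertion. By Lemma \ref{lem:Sa}, $S_a\widehat u=\widehat{u'}$. The set $J$ is a union of strings, so the greedy system of $u$ is also a system of strings for $u'$. Its function $\beta'$ equals $\beta-1$ on $J$ and $\beta$ elsewhere. We check $(*_1)$ for $u'$. If $x$ and $y$ are both in $J$ or both outside $J$, it is $(*_1)$ for $u$. If only $x$ is in $J$, it is $(*_2)$ for $u$. If only $y$ is in $J$, then $\beta'(y)\ge a\ge\beta'(x)$, and there is nothing to check. So $u'$ satisfies (d).
\end{proof}

\subsection{Passage to distinct letters}

\begin{lemma}\label{lem:PQ}
If a word $w$ is unobstructed, then $P(w)$ is unobstructed and $Q(w)$ is doubled. Conversely, if $w$ has distinct letters and both $P(w)$ and $Q(w)$ are doubled, then $w$ is doubled.
\end{lemma}

\begin{proof}
Let $w$ be unobstructed. By Lemma \ref{lem:strings}, its descendants are doubled and so have alternating sum zero. The same is then true of the alternating sums of the descendants of $P(w)$. By Lemma \ref{lem:doubled}, applied after a shift of the letters, all descendants of $P(w)$ are doubled. So $P(w)$ is unobstructed by Lemma \ref{lem:strings}.

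To find $Q(w)$, shift the letters so that they are non-negative, and replace $w$ by $S_0^kw$ with $k$ large. The word is still doubled, and is now fixed by all $f_a$ with $a\ge0$. For such a word, $Q(w)$ is built by reading $w$ from the right and adding a box in row $b$ for each letter $b$. The letters come in pairs $c,c+1$. If all columns built so far have even length, then $c$ must be even, and the two new boxes form a domino. So $Q(w)$ is doubled.

For the converse, fix $r$ disjoint pairs of consecutive integers. There are $r!$ doubled words with these letters, and they are all unobstructed. There are also $r!$ pairs $(P,Q)$ of doubled tableaux of equal shape, with $P$ having these entries and $Q$ standard. The injective map $w\mapsto(P(w),Q(w))$ sends the first set into the second, and therefore onto it.
\end{proof}

\begin{lemma}\label{lem:regular}
Every unobstructed word $w$ is a descendant of a doubled word with distinct letters.
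\end{lemma}

\begin{proof}
We argue by induction on the length. We may assume that the smallest letter is $0$. By Lemma \ref{lem:PQ}, the tableau $T=P(w)$ is unobstructed. So $\sigma=\sigma(T)$ is a non-empty union of dominoes.

Let $w_1$ be the column word of $T$ with $\sigma$ omitted. It is doubled. For $a\ge0$ the word $S_aw_1$ is doubled by Lemma \ref{lem:inert}, since $S_aT$ is. For $a<0$ it is obtained from $w_1$ by lowering every letter by one. Thus $w_1$ is unobstructed. By induction,
$$w_1=S_{a_1}\cdots S_{a_l}\,w_2$$
for a doubled word $w_2$ with distinct letters. By \S\ref{subsec:words}, $w_2$ is the column word of a tableau of the same skew shape as $w_1$.

Let $s$ be the number of boxes of $\sigma$. Choose $m\ge s$ so large that all letters of $w_2$, and all the $a_i$, are at least $s-m$. Define a tableau $\widetilde T$ of the same shape as $T$ as follows. Fill $\sigma$, column by column, with $0,1,\dots,s-1$. Fill the other boxes with the letters of $w_2$ increased by $m$. Then $\widetilde T$ is doubled and has distinct entries.

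The operator $S_{a_1+m}\cdots S_{a_l+m}$ does not involve the entries in $\sigma$. It turns the other entries into those of $w_1$ increased by $m$. By Lemma \ref{lem:inert}, the operator $S_0^m$ then replaces each entry $p$ in row $i$ by $\max(p-m,i)$. The result is $T$.

Finally, let $\widetilde w$ be the word with $P(\widetilde w)=\widetilde T$ and $Q(\widetilde w)=Q(w)$. It is doubled by Lemma \ref{lem:PQ}, and the same operators take it to $w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comb}]
Lemma \ref{lem:strings} gives (a)$\Leftrightarrow$(b) and (a)$\Rightarrow$(c). It also gives (d)$\Rightarrow$(a), since a doubled tableau with distinct entries is unobstructed. Lemma \ref{lem:doubled}, applied to $T$ and to each $S_aT$ after a shift of the entries, gives (c)$\Rightarrow$(b). For (a)$\Rightarrow$(d), apply Lemma \ref{lem:regular} to the column word of $T$. By \S\ref{subsec:words}, the resulting word is the column word of a tableau of the same shape.
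\end{proof}

\end{document}
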